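\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\pnf}{\mathcal{P}_n(\mathcal{F})}
\newcommand{\pnfind}{\mathcal{P}_n^{\rm ind}(\mathcal{F})}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{On Avoider-Enforcer games without the Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players, Avoider and Enforcer, alternately claim edges of $K_n$. Let $\F$ be a family of graphs whose least chromatic number is $k\geq 2$. Balogh and Martin proved that Enforcer needs $\left(\frac{k-2}{k-1}\right)\frac{n^2}{4}+o(n^2)$ rounds to force a member of $\F$ into Avoider's graph, either as a subgraph or as an induced subgraph.

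We give a short, self-contained proof of this theorem. It also improves the error term to $O(n^{2-c})$, where $c=c(\F)>0$.

The proof uses a one-line greedy strategy and elementary counting.
\end{abstract}

\section{Introduction}

In the unbiased \textbf{Avoider-Enforcer game} on $K_n$, studied by Hefetz, Krivelevich and Szab\'o \cite{HKS}, a \textbf{round} consists of each of the two players claiming one free edge. Enforcer wants Avoider's graph to acquire a given property $\PP$ quickly, and Avoider wants to delay this. We write $\tau_E(\PP)$ for the least number of rounds within which Enforcer can be sure to succeed. Everything below holds whichever player starts.

Let $\NC_n^k$ be the property of not being $k$-colorable. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS} proved that $\tau_E(\NC_n^2)=n^2/8+\Theta(n)$, and suggested that
$$ \tau_E(\NC_n^k)=(1+o(1))\frac{(k-1)n^2}{4k} $$
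for all $k\geq 3$. Balogh and Martin \cite{BM} deduced this from a general theorem on forbidden subgraphs and forbidden induced subgraphs. In their proof, Enforcer follows a winning strategy for the game of JumbleG \cite{JumbleG}. A strong form of Szemer\'edi's Regularity Lemma is applied to Avoider's graph, and then again inside the clusters, and the argument ends with an induced embedding lemma. Balogh, Chen and English \cite{BCE} later adapted the method to the Constructor-Blocker game, again using JumbleG and the Regularity Lemma.

Here we prove the theorem of Balogh and Martin without any of these tools.

\subsection{Main Results}

Let $t(n,r)$ be the Tur\'an number, that is, the number of edges of the balanced complete $r$-partite graph on $n$ vertices. If $b$ is the remainder of $n$ modulo $r$, then
\begin{equation}
 t(n,r)=\left(\frac{r-1}{r}\right)\frac{n^2}{2}-\frac{b(r-b)}{2r}
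       =\left(\frac{r-1}{r}\right)\frac{n^2}{2}-O(r). \label{eq:turan}
\end{equation}

\begin{definition}
Let $\F$ be a family of graphs. An $n$-vertex graph has property $\pnf$ if one of its subgraphs is isomorphic to a member of $\F$. It has property $\pnfind$ if one of its \textbf{induced} subgraphs is.
\end{definition}

The following is the main theorem of \cite{BM}, with an explicit error term in place of $o(n^2)$.

\begin{theorem}\label{mainth}
Let $\F$ be a family of graphs with $k=\min\{\chi(F):F\in\F\}\geq 2$. Fix $F\in\F$ with $\chi(F)=k$, and put $f=|V(F)|$ and $s=k2^{f-k}$. For all sufficiently large $n$,
$$ \left\lfloor\frac12 t(n,k-1)\right\rfloor
   \leq\tau_E(\pnf)\leq\tau_E(\pnfind)
   \leq\left(\frac{k-2}{k-1}\right)\frac{n^2}{4}+O_F\!\left(n^{2-1/(4s)}\right), $$
and the leftmost term equals $\left(\frac{k-2}{k-1}\right)\frac{n^2}{4}-O(k)$.
\end{theorem}

Only the last inequality needs work. The idea is to look at the graph $H$ of edges claimed by \emph{either} player. Enforcer can ensure that, at all times, Avoider's graph resembles a random half of $H$. Soon after the game passes half the Tur\'an number, $H$ contains many copies of $F$. A random half of $H$ would turn a fixed proportion of them into induced copies, and so does Avoider's graph. Thus $H$ itself does the job of the cluster graph in \cite{BM}, and no partition is needed.

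For the question from \cite{HKSS}, the strategy alone is enough.

\begin{theorem}\label{color}
For fixed $k\geq 1$ and all sufficiently large $n$,
$$ \left\lfloor\frac12 t(n,k)\right\rfloor\leq\tau_E(\NC_n^k)
   \leq\frac12 t(n,k)+n^{7/4}+1. $$
\end{theorem}

Counting the edges of both players together is already the method of \cite{HKSS} for $\NC_n^2$, and a one-sided comparison of the two players' graphs during the game appears in \cite[Section 2]{BM}. Our contribution is the strategy of Section~\ref{sec:game}, which gives a two-sided comparison, and its use to transfer subgraph counts from $H$ to Avoider's graph. Section~\ref{sec:count} proves the two standard counting facts that we need. The theorems are deduced in Section~\ref{sec:proofs}, and we close with some remarks in Section~\ref{sec:conc}.

\section{Enforcer's strategy}
\label{sec:game}

All graphs on the board have vertex set $[n]=\{1,\ldots,n\}$, and we identify them with their adjacency matrices. The norm $\|M\|$ of a symmetric matrix is the largest absolute value of an eigenvalue.

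\begin{definition}
In any position, let $A$ be Avoider's graph, let $B$ be Enforcer's graph, and let $M=A-B$. Enforcer plays \textbf{greedily} if he always claims a free edge $xy$ for which the entry $(M^3)_{xy}$ is largest.
\end{definition}

Greedy play against a potential function goes back to Erd\H os and Selfridge \cite{ErdSel}, and it is used to balance the two players' shares in \cite{AKSS,JumbleG}. Our potential is $\tr M^4$, a signed count of closed walks of length four. That such counts control eigenvalues is familiar from quasi-random graphs \cite{CGW}.

\begin{lemma}\label{balance}
If Enforcer plays greedily, then $\|M\|\leq 4n^{3/4}$ throughout the game.
\end{lemma}

\begin{proof}
Call a move of Enforcer together with Avoider's reply an \emph{exchange}. Suppose that in some exchange Enforcer claims $xy$ and Avoider claims $zw$. Then $M$ becomes $M+D$, where $D_{xy}=D_{yx}=-1$, $D_{zw}=D_{wz}=1$, and all other entries of $D$ are zero. Expanding,
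$$ \tr(M+D)^4=\tr M^4+4\tr(M^3D)+R, $$
where $R$ is the sum of the traces of the $11$ products in which $D$ occurs at least twice. Since $zw$ was free when Enforcer chose $xy$,
$$ \tr(M^3D)=2(M^3)_{zw}-2(M^3)_{xy}\leq 0. $$

Each trace in $R$ has the form $\sum_{a,b,c,d}W_{ab}X_{bc}Y_{cd}Z_{da}$, with every summand in $\{0,\pm1\}$. Fix two of the factors that equal $D$. There are at most $4^2$ ways to choose a nonzero entry from each, and such a choice determines at least three of $a,b,c,d$. So at most $16n$ summands are nonzero, and $R\leq 176n$.

Before Enforcer's first move $\tr M^4\leq 2$, and there are at most $n(n-1)/4$ exchanges. Hence, before his first move and after each exchange,
$$ \|M\|^4\leq\tr M^4\leq 2+44n^2(n-1)\leq\left(3n^{3/4}\right)^4. $$
Every other position differs from one of these by a single edge, which changes $\|M\|$ by at most $1$.
\end{proof}

\section{Counting copies of $F$}
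\label{sec:count}

\begin{definition}
Let $J$ be a graph and let $H$ be a graph on $[n]$. Choose $x_i\in[n]$, for $i\in V(J)$, independently and uniformly. The \textbf{homomorphism density} $p(J,H)$ is the probability that $x_ix_j\in E(H)$ for all $ij\in E(J)$.
\end{definition}

In this section $F$ is a graph with $f$ vertices and chromatic number $k\geq2$. We put $s=k2^{f-k}$ and $q=\binom f2$.

The first lemma is a form of the supersaturation theorem of Erd\H os and Simonovits \cite{ErdSim}. Its proof combines two classical steps: deleting vertices of low degree, and convexity.

\begin{lemma}\label{many}
If $\delta\geq 1/n$ and $H$ is a graph on $[n]$ with at least $\left(\frac{k-2}{k-1}\right)\frac{n^2}{2}+2\delta n^2$ edges, then $p(F,H)\geq\delta^s$.
\end{lemma}

\begin{proof}
Put $r=k-1$. Start with $U=[n]$, and repeatedly delete from $U$ a vertex with fewer than $(1-1/r)|U|+\delta n$ neighbors in $U$. If every vertex were deleted, we would have
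$$ e(H)<\sum_{i=1}^n\left(\left(1-\frac1r\right)i+\delta n\right)
   \leq\left(1-\frac1r\right)\frac{n^2}{2}+\frac n2+\delta n^2, $$
contrary to the hypothesis. So the process stops at a nonempty set $U$, in which each vertex is adjacent to all but at most $|U|/r-\delta n$ vertices. In particular $|U|\geq\delta n$, and any $j$ vertices of $U$, with $1\leq j\leq r$, have at least $|U|-j(|U|/r-\delta n)\geq\delta n$ common neighbors in $U$. Building a clique one vertex at a time gives $p(K_k,H)\geq\delta^k$.

Now let $J'$ arise from a graph $J$ by \emph{cloning} a vertex $i$, that is, by adding a new vertex with the same neighborhood as $i$. Let $X$ be the conditional probability of the event defining $p(J,H)$, given all $x_j$ with $j\in V(J)\setminus\{i\}$. Since $i$ and its clone are placed independently,
$$ p(J',H)=\Ex X^2\geq(\Ex X)^2=p(J,H)^2. $$
The graph $F$ is a spanning subgraph of a complete $k$-partite graph, which arises from $K_k$ by $f-k$ clonings. Hence $p(F,H)\geq(\delta^k)^{2^{f-k}}=\delta^s$.
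\end{proof}

The second lemma is the usual telescoping argument for subgraph densities, as in Lov\'asz and Szegedy \cite{LS}, applied to the matrices $A$ and $H/2$.

\begin{lemma}\label{few}
Let $A$ and $B$ be edge-disjoint graphs on $[n]$, and put $H=A+B$ and $M=A-B$. If $A$ has no induced copy of $F$, then
$$ p(F,H)\leq q2^q\,\frac{1+\|M\|/2}{n}. $$
\end{lemma}

\begin{proof}
Choose $x_i\in[n]$, for $i\in V(F)$, independently and uniformly. For each of the $q$ pairs $ij$ of distinct vertices of $F$, define $a_{ij},h_{ij}\in[0,1]$ by
$$ (a_{ij},h_{ij})=
\begin{cases}
\left(A_{x_ix_j},\ \frac12H_{x_ix_j}\right) & \text{if } ij\in E(F),\\[2pt]
\left(1-A_{x_ix_j},\ 1-\frac12H_{x_ix_j}\right) & \text{otherwise.}
\end{cases} $$
As $A$ has no induced $F$, the product $\prod a_{ij}$ vanishes unless two of the $x_i$ coincide. On the other hand, if every edge of $F$ is sent to an edge of $H$, then every $h_{ij}$ is at least $1/2$. Therefore
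\begin{equation}
 \Ex\prod a_{ij}\leq\frac qn
 \qquad\text{and}\qquad
 \Ex\prod h_{ij}\geq 2^{-q}p(F,H). \label{eq:two}
\end{equation}

Turn the first product into the second by replacing one factor at a time. Since $A-H/2=M/2$, replacing $a_{ij}$ by $h_{ij}$ changes the expectation by $\pm\frac12\Ex[M_{x_ix_j}Y]$, where $Y$ is the product of the other $q-1$ factors. None of these factors involves both $x_i$ and $x_j$. So once the remaining variables are fixed, $Y=u_{x_i}v_{x_j}$ for some vectors $u,v\in[0,1]^n$, and the conditional expectation of $M_{x_ix_j}Y$ has absolute value
$$ \frac{|u^{\mathsf T}Mv|}{n^2}\leq\frac{\|M\|\,\|u\|_2\|v\|_2}{n^2}\leq\frac{\|M\|}{n}. $$
Thus the two expectations in (\ref{eq:two}) differ by at most $q\|M\|/(2n)$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{mainth} and \ref{color}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{mainth}]
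For the lower bound we use the strategy from \cite{HKSS,BM}. Avoider fixes a balanced complete $(k-1)$-partite graph and claims its edges while any are free. She gets at least $\lfloor t(n,k-1)/2\rfloor$ of them. During these moves her graph is $(k-1)$-colorable, so it contains no member of $\F$. The estimate for the leftmost term is (\ref{eq:turan}). The middle inequality holds because $\pnfind$ implies $\pnf$.

For the upper bound, Enforcer plays greedily. Suppose that after
$$ m=\left(\frac{k-2}{k-1}\right)\frac{n^2}{4}+\delta n^2 $$
rounds, where $\delta\geq 1/n$, Avoider's graph $A$ has no induced copy of $F$. The graph $H=A+B$ has $2m$ edges, so Lemmas \ref{many}, \ref{few} and \ref{balance} give, in turn,
$$ \delta^s\leq p(F,H)\leq q2^q\,\frac{1+\|M\|/2}{n}\leq 3q2^q\,n^{-1/4}. $$
Consequently, with $C=(3q2^q)^{1/s}\geq1$, Avoider's graph contains an induced $F$ at the end of every round
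$$ m>\left(\frac{k-2}{k-1}\right)\frac{n^2}{4}+Cn^{2-1/(4s)}. $$
For large $n$ the game does reach such a round, since it has $\lfloor\frac12\binom n2\rfloor$ full rounds and $\frac{k-2}{k-1}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{color}]
For the lower bound, Avoider plays inside a balanced complete $k$-partite graph. For the upper bound, Enforcer plays greedily. Suppose that after $m$ rounds $A$ has a proper coloring with classes $V_1,\ldots,V_k$. If $u$ is the indicator vector of $V_i$, then Lemma~\ref{balance} gives
$$ 2e(B[V_i])=-u^{\mathsf T}Mu\leq 4n^{3/4}|V_i|. $$
So at most $2n^{7/4}$ claimed edges lie inside the classes, and at most $t(n,k)$ lie between them. Hence $2m\leq t(n,k)+2n^{7/4}$. For large $n$ the game lasts beyond this bound, and the theorem follows.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

The greedy strategy does not depend on $\F$, and each move can be computed in polynomial time. The same play therefore forces every fixed graph as an induced subgraph, each within its own bound.

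Let ${\rm ex}(n,F)$ be the largest number of edges in an $n$-vertex graph with no copy of $F$. Avoider can always survive for $\lfloor{\rm ex}(n,F)/2\rfloor$ rounds by playing inside such a graph \cite[Observation 1]{HKSS}. Theorem~\ref{mainth} therefore implies the Erd\H os-Stone Theorem, so any proof of it must include or quote a result of that strength. Here this is Lemma~\ref{many}.

Finally, we have not tried to optimize the error terms. For instance, the term $n^{7/4}$ in Theorem~\ref{color} can be replaced by $O(n)$ when $k=2$, by \cite{HKSS}. We do not know whether the same holds for $k\geq 3$.

\end{document}
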